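\documentclass[12pt]{article}

\usepackage{amsthm, amssymb, amstext}
\usepackage[fleqn]{amsmath}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\R{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\def\Ex{\mathbb{E}}
\def\sd{\mathbin{\triangle}}
\def\ol{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A proof of the Hilton--Spencer conjecture for unions of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$r$-EKR} if, among the largest families of pairwise intersecting independent $r$-element sets, there is one whose members share a vertex. Talbot (2003) showed that powers of cycles are $r$-EKR for every $r$, and Hilton and Spencer conjectured the same for their disjoint unions. We prove the conjecture for all disjoint unions of cycles and, more generally, whenever at least one component is a cycle. Hilton, Holroyd and Spencer (2011) had obtained this for two cycles, and for $r$ equal to the independence number. We also identify a vertex that yields a largest family for all $r$ at once.
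\end{abstract}

For an integer $n \geq 0$, write $[n] = \{1, \dots, n\}$. For a graph $G$, let $\I_G^{(r)}$ be the family of independent $r$-element sets of $G$, and let $\alpha(G)$ be the independence number of $G$. The members of $\I_G^{(r)}$ that contain a given vertex $x$ form the \emph{star} $\I_G^{(r)}(x)$. We call a family \emph{intersecting} if no two of its members are disjoint, and we call $G$ \emph{$r$-EKR} if no intersecting subfamily of $\I_G^{(r)}$ is larger than the largest star.

Which graphs are $r$-EKR? The Erd\H{o}s--Ko--Rado Theorem \cite{ekr} says that the edgeless graph on $n \geq 2r$ vertices is one of them. Holroyd and Talbot \cite{ht} conjectured that so is every graph whose maximal independent sets all have at least $2r$ vertices. Some graphs need no restriction on $r$ at all. For $n \geq 3$ and $k \geq 1$, the \emph{$k$th power} $C_n^k$ of the cycle $C_n$ has vertex set $[n]$, two vertices being adjacent if their distance on $C_n$ is at most $k$.

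\begin{theorem}[Talbot \cite{talbot}]\label{thm:talbot}
Every power of a cycle is $r$-EKR for every $r \geq 1$.
\end{theorem}

Hilton and Spencer \cite{hs} extended Theorem~\ref{thm:talbot} to the disjoint union of $C_n^k$ with other powers of cycles, provided that each of the others has clique number at least $2k+1$ (see \cite{bf2} for this precise form of the hypothesis). Their condition allows at most one component to be a cycle of length at least $4$. They conjectured that every disjoint union of powers of cycles is $r$-EKR for every $r$; see \cite{hhs}.

Hilton, Holroyd and Spencer \cite{hhs} verified the conjecture for two cycles. They also treated the unions in which at least one component is a cycle, but only for $r = \alpha(G)$. The problem for the other values of $r$ is recorded as open in Hurlbert's survey \cite{hurlbert}. At the opposite end of the range, a theorem of Frankl and Hurlbert \cite{fh} on graphs of bounded degree covers unions of cycles for $r$ up to a constant multiple of the square root of the number of vertices. We settle the problem for all $r$.

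\begin{theorem}\label{thm:main}
Let $G$ be a disjoint union of powers of cycles in which at least one component is a cycle. Among the components that are cycles, let $C$ be a shortest one of even length or, if they all have odd length, a longest one. If $r \geq 1$, $x$ is a vertex of $C$, and $\A$ is an intersecting subfamily of $\I_G^{(r)}$, then
\[ |\A| \leq |\I_G^{(r)}(x)|. \]
\end{theorem}
In particular, the bound conjectured by Holroyd and Talbot holds for all $2$-regular graphs, with no restriction on $r$. We do not settle the Hilton--Spencer conjecture for unions in which no component is a cycle.

Our starting point is the proof of Theorem~\ref{thm:talbot} by Borg and Feghali \cite{bf}, which compresses along a single edge and sorts the sets according to the room they leave near that edge. Their argument removes the higher powers from $G$. It cannot simply be repeated on the cycles, because shortening a cycle changes its parity and may move the largest star to another component. We therefore still split the family at a single edge of $C$, but shorten nothing. A set that misses this edge is turned into its complement in $C$ one vertex at a time, and each of the other cycles is dealt with at a suitable moment along the way.

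Several of the tools are familiar. We average over rotations as in Katona's method \cite{katona}, and we use the tail-swapping bijection for tilings \cite{bq}. Inequalities such as Lemma~\ref{lem:cycle}(i) below are central to the work of Zhu \cite{zhu} and T\'oth \cite{toth} on products of graphs. Differentiating the measure of an increasing family, in the manner of Margulis and Russo, is also an established approach to intersection problems; see, for example, \cite{ekl}.

We deal first with the case in which every component is a cycle, where most of the work lies, and deduce Theorem~\ref{thm:main} from it afterwards.

\begin{theorem}\label{thm:cycles}
Theorem~\ref{thm:main} holds if $G$ is a disjoint union of cycles.
\end{theorem}

We need three lemmas. For $n \geq 2$ and $0 \leq a \leq n/2$, let $\cS_n^{(a)}$ be the family of $a$-element subsets of $[n]$ with no two cyclically consecutive elements. Let $\cL_n^{(a)}$, $\R_n^{(a)}$ and $\D_n^{(a)}$ consist of the members of $\cS_n^{(a)}$ that contain $1$, contain $n$, and contain neither, respectively. We drop the superscript to denote the union over all $a$. By symmetry,
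\[ |\cL_n^{(a)}| = |\R_n^{(a)}| = \frac{a}{n}\,|\cS_n^{(a)}| \quad \text{and} \quad |\D_n^{(a)}| = \frac{n-2a}{n}\,|\cS_n^{(a)}|. \]
For $X \subseteq [n]$, let $\ol{X} = [n] \setminus X$, and let $X+1$ be the clockwise rotation of $X$ by one step. A real function $\phi$ on the subsets of $[n]$ is \emph{increasing} if $\phi(X) \leq \phi(Y)$ whenever $X \subseteq Y$. For $0 \leq a < n/2$, let
\[ \theta_a(\phi) = \frac{1}{|\D_n^{(a)}|} \sum_{X \in \cS_n^{(a)}} \big( \phi(\ol{X}) - \phi(X) \big). \]
This is linear in $\phi$. It is non-negative for increasing $\phi$, since $X + 1 \subseteq \ol{X}$ for $X \in \cS_n^{(a)}$.

We call the sequence $X \sd [0], X \sd [1], \dots, X \sd [n]$ the \emph{path} of $X$. It leads from $X$ to $\ol{X}$. Its $v$th step deletes $v$ if $v \in X$, and inserts $v$ otherwise. The first lemma shows that the deletions on the paths of the sets in $\D_n^{(a)}$ telescope.

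\begin{lemma}\label{lem:path}
If $n \geq 2$, $0 \leq a \leq n/2$, and $\phi$ is a real function on the subsets of $[n]$, then
\[ \sum_{X \in \D_n^{(a)}} \sum_{v \in X} \big( \phi(X \sd [v-1]) - \phi(X \sd [v]) \big) = \sum_{X \in \R_n^{(a)}} \phi(\ol{X}) - \sum_{X \in \cL_n^{(a)}} \phi(X). \]
\end{lemma}

\begin{proof}
Regard subsets of $[n]$ as binary words, read from left to right. Let $\W$ consist of the words that begin with $1$, end with $0$, contain $10$ exactly $a$ times, and have every occurrence of $11$ before every occurrence of $00$.

Let $X \in \D_n^{(a)}$ and $v \in X$. The word $X \sd [v-1]$ has no $00$ within positions $1, \dots, v$, has no $11$ within positions $v, \dots, n$, and has $11$ at $(v-1,v)$. Its occurrences of $10$ are at $(u-1,u)$ for $u \in X$ with $u < v$, and at $(u,u+1)$ for $u \in X$ with $u \geq v$. It therefore belongs to $\W$, and its last $11$ is at $(v-1,v)$. Conversely, if $W \in \W$ has its last $11$ at $(v-1,v)$, then $W \sd [v-1]$ is a member of $\D_n^{(a)}$ containing $v$. Thus, the words $X \sd [v-1]$ run exactly once through the members of $\W$ that contain $11$.

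In the same way, $X \sd [v]$ is a member of $\W$ whose first $00$ is at $(v,v+1)$, and these words run exactly once through the members of $\W$ that contain $00$. The members of $\W$ without $11$ are the sets in $\cL_n^{(a)}$, and those without $00$ are the complements of the sets in $\R_n^{(a)}$. The identity follows.
\end{proof}

If $\phi$ is increasing and takes values in $\{0,1\}$, then the left-hand side in Lemma~\ref{lem:path} counts the steps at which $\phi$ drops from $1$ to $0$. The point of the next lemma is that the sets of size $b$ are controlled not only by $\theta_b$ but also by $\theta_{b-1}$. This will allow us to trade an element of one cycle for an element of another.

\begin{lemma}\label{lem:cycle}
Let $n \geq 3$, $1 \leq b \leq n/2$ and $p = b/n$. Let $c \in \{b-1,b\}$ with $c < n/2$. Let $\phi$ be an increasing $\{0,1\}$-valued function on the subsets of $[n]$, and let $\B = \{Y \in \cS_n^{(b)} \colon \phi(Y) = 1\}$. Let $\sigma$ and $\tau$ be the proportions of sets $Y \in \cS_n^{(b)}$ for which $(\phi(Y), \phi(\ol{Y}))$ is $(1,0)$ and $(0,1)$, respectively. Then:
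\begin{enumerate}
\item[\rm (i)] $\sigma \leq p(\sigma + \tau)$;
\item[\rm (ii)] $\sigma + \tau \leq \theta_c(\phi)$;
\item[\rm (iii)] there are a family $\B' \subseteq \B$ and an injection $\pi \colon \B' \to \B$ such that $\pi(Y) \cap Y = \emptyset$ for each $Y \in \B'$, and $|\B \setminus \B'| \leq p\,\theta_c(\phi)\,|\cS_n^{(b)}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cS = \cS_n^{(b)}$. If $b = n/2$, then $\cS$ is closed under complementation, so $\sigma = \tau$ and (i) holds. Suppose $b < n/2$. If $\phi(Y) = 1$ and $\phi(\ol{Y}) = 0$, then $\phi$ drops on the path of $Y$. Applying Lemma~\ref{lem:path} to the $n$ rotations of $\phi$ and averaging, we obtain $(1-2p)\sigma \leq p(\tau - \sigma)$, which is (i).

Let $\delta |\cS|$ be the least value of $|\B \setminus \B'|$ for which an injection as in (iii) exists. Let $\eta$ be the proportion of sets $Y \in \cS$ with $\phi(Y) = 1$ and $\phi(Y+1) = 0$. We claim that
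\begin{equation}\label{eq:hall}
\sigma \leq \eta, \qquad \delta \leq \eta, \qquad \delta \leq \frac{p\tau}{1-p}.
\end{equation}
The first inequality holds because $Y + 1 \subseteq \ol{Y}$, and the second follows by taking $\pi(Y) = Y+1$.

For the third, let $N(\T)$ denote the family of members of $\cS$ that are disjoint from some member of $\T$. By the deficiency form of Hall's theorem, $\delta|\cS| = |\T| - |N(\T) \cap \B|$ for some $\T \subseteq \B$. Let $\E = \T \setminus N(\T)$. Then $N(\E) \cap \T = \emptyset$, so $N(\T) \cap \B$ contains the disjoint families $\T \setminus \E$ and $N(\E) \cap \B$. Applying (i) to the indicator function of the sets that contain a member of $\E$ gives $|\E| \leq \frac{p}{1-p}|N(\E)|$. As $p \leq 1/2$,
\[ \delta|\cS| \leq |\E| - |N(\E) \cap \B| \leq \frac{p}{1-p}\,|N(\E) \setminus \B|. \]
Each $Y \in N(\E) \setminus \B$ has $\phi(Y) = 0$ and $\phi(\ol{Y}) = 1$, so (\ref{eq:hall}) is proved.

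Suppose $c = b$. By (i),
\[ \theta_b(\phi) = \frac{\tau - \sigma}{1-2p} \geq \frac{\tau}{1-p} \geq \sigma + \tau. \]
This gives (ii) and, by (\ref{eq:hall}), also (iii).

Now suppose $c = b-1$, and let $d = n - 2c \geq 2$. Let $\cP$ be the set of pairs $(X,v)$ with $X \in \cS_n^{(c)}$, $v \in [n]$ and $v-1, v \notin X$, where vertices are taken modulo $n$. Each $X \in \cS_n^{(c)}$ is in $d$ such pairs. Let
\[ T_1 = \sum_{(X,v) \in \cP} \big( \phi(X \cup \{v\}) - \phi(X) \big), \quad T_2 = \sum_{(X,v) \in \cP} \big( \phi(\ol{X}) - \phi(X \cup \{v\}) \big), \]
so that $T_1 + T_2 = d\,|\D_n^{(c)}|\,\theta_c(\phi)$. We claim that
\begin{equation}\label{eq:T}
(d-1)T_1 \geq (n-b)\,\eta\,|\cS| \quad \text{and} \quad T_2 \geq b\,\tau\,|\cS|.
\end{equation}

Since rotation permutes $\cS$, exactly $\eta|\cS|$ sets $Y \in \cS$ have $\phi(Y) = 0$ and $\phi(Y+1) = 1$. Take such a set $Y$ and an element $y_1$ of $Y$, and list $Y$ clockwise as $y_1, \dots, y_b$. For $i \in [b]$, let
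\[ X_i = \{y_1 + 1, \dots, y_{i-1} + 1, y_{i+1}, \dots, y_b\}. \]
Then $(X_i, y_i+1) \in \cP$. Moreover, $X_1 \subseteq Y$, $X_{i+1} \subseteq X_i \cup \{y_i+1\}$ for $i < b$, and $X_b \cup \{y_b+1\} = Y+1$. Hence, for the least $i$ with $\phi(X_i \cup \{y_i+1\}) = 1$, the pair $(X_i, y_i+1)$ contributes $1$ to $T_1$. Charge to this pair the length of the gap of $Y$ that precedes $y_1$, where a \emph{gap} of a set is the possibly empty run of non-elements between two cyclically successive elements. As $y_1$ ranges over $Y$, these charges add up to $n-b$.

A pair $(X,v) \in \cP$ and an index $i$ determine $Y$ and $y_1$. If $g_1, \dots, g_b$ are the lengths of the gaps of $X \cup \{v\}$, read anticlockwise from $v$, then the corresponding charge is $g_i - 1$ if $i < b$, and $g_b$ if $i = b$. These $b$ numbers are non-negative, and their sum is $(n-b) - (b-1) = d-1$. So no pair receives more than $d-1$ in total, and the first inequality in (\ref{eq:T}) follows.

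For the second, let $\psi(Z) = \phi(Z \cup \{n\})$ for $Z \subseteq [n-1]$. If $Y \in \R_n^{(b)}$, $\phi(Y) = 0$ and $\phi(\ol{Y}) = 1$, then $Z = Y \setminus \{n\}$ is in $\D_{n-1}^{(c)}$, and $\psi$ rises from $0$ to $1$ somewhere on the path of $Z$ in $[n-1]$. On the path of any $Z$, the number of rises is the number of drops plus $\psi([n-1] \setminus Z) - \psi(Z)$. By Lemma~\ref{lem:path}, the number of such sets $Y$ is therefore at most
\begin{align*}
&\sum_{Z \in \cS_{n-1}^{(c)},\ 1 \notin Z} \psi([n-1] \setminus Z) - \sum_{Z \in \cS_{n-1}^{(c)},\ n-1 \notin Z} \psi(Z) \\
&\qquad = \sum_{X \colon (X,1) \in \cP} \phi(\ol{X}) - \sum_{X \colon (X,n) \in \cP} \phi(X \cup \{n\}).
\end{align*}
Summing over the $n$ rotations of $\phi$ completes the proof of (\ref{eq:T}).

We have
\[ |\D_n^{(c)}| = \binom{n-b}{b-1} = \frac{n-b}{d-1}\binom{n-b-1}{b-1} = \frac{n-b}{d-1}\,|\cL_n^{(b)}| = \frac{n-b}{d-1}\,p\,|\cS|, \]
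so (\ref{eq:T}) yields
\begin{equation}\label{eq:shift}
\theta_c(\phi) \geq \frac{1}{d} \cdot \frac{\eta}{p} + \Big(1 - \frac{1}{d}\Big) \frac{\tau}{1-p}.
\end{equation}
By (\ref{eq:hall}), the right-hand side is at least $\delta/p$, which gives (iii). For (ii), replace $\eta$ by $\sigma$ in (\ref{eq:shift}). We have $\sigma/p \leq \tau/(1-p)$ by (i), and $1/d \leq p$ because $db - n = (d-2)(b-1) \geq 0$. Hence
\[ \theta_c(\phi) \geq p \cdot \frac{\sigma}{p} + (1-p)\frac{\tau}{1-p} = \sigma + \tau, \]
and the proof is complete.
\end{proof}

We now pass to the disjoint union of cycles $C_m, C_{n_1}, \dots, C_{n_s}$, where $s \geq 0$. A set of vertices is written as $(X,Y)$, where $X \subseteq [m]$, $Y = (Y_1, \dots, Y_s)$ and $Y_j \subseteq [n_j]$. Let $f$ be an increasing $\{0,1\}$-valued function on the sets of vertices that never takes the value $1$ on two disjoint sets.

Let $0 \leq t \leq 1/2$. Given $Y$, form $Z = (Z_1, \dots, Z_s)$ by taking, independently for each $j$, $Z_j = \ol{Y_j}$ with probability $t$ and $Z_j = Y_j$ otherwise. Let
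\[ f_t(X,Y) = \Ex f(X,Z). \]
For $j \in [s]$ and $0 \leq c < n_j/2$, let $\theta^j_{c,t}(X,Y)$ be the value of $\theta_c$ at the function
\[ U \mapsto \Ex f(X, Z_1, \dots, Z_{j-1}, U, Z_{j+1}, \dots, Z_s), \qquad U \subseteq [n_j]. \]
Note that $\theta^j_{c,t}(X,Y)$ is non-negative and does not depend on $Y_j$. In the next lemma, the $j$th cycle may be visited at any point $\ell_j$ of the path of $X$.

\begin{lemma}\label{lem:walk}
Let $0 \leq t \leq 1/2$ and $X \subseteq [m]$. For $j \in [s]$, let $0 \leq b_j \leq n_j/2$ and $p_j = b_j/n_j$, and choose the sets $Y_j \in \cS_{n_j}^{(b_j)}$ uniformly and independently at random. For each $j$ with $b_j \geq 1$, let $\ell_j \in \{0, \dots, m\}$, and let $c_j \in \{b_j - 1, b_j\}$ with $c_j < n_j/2$. Then
\begin{align*}
\Ex f(X,Y) \leq{} & \sum_{v \in X} \Ex \big( f_t(X \sd [v-1], Y) - f_t(X \sd [v], Y) \big) \\
& + \sum_{j \colon b_j \geq 1} p_j \, \Ex\, \theta^j_{c_j,t}(X \sd [\ell_j], Y).
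\end{align*}
\end{lemma}

\begin{proof}
We can generate $Z$ by putting each $j$ in a set $J$ with probability $2t$ and then complementing each $Y_j$ with $j \in J$ with probability $1/2$, all independently. By linearity, it suffices to prove the inequality conditionally on $J$, so we fix $J$.

For arbitrary sets $W \subseteq [m]$ and $Y_j \subseteq [n_j]$, and for $\varepsilon \in \{0,1\}^J$, let $g(W,Y,\varepsilon) = f(W,Z)$, where $Z_j = \ol{Y_j}$ if $j \in J$ and $\varepsilon_j = 1$, and $Z_j = Y_j$ otherwise. To \emph{compress in direction $j \in J$} is to replace, for each choice of the other arguments, the two values at $\varepsilon_j = 0$ and $\varepsilon_j = 1$ by their minimum and their maximum, respectively. Let $g^*$ be obtained from $g$ by compressing in each direction of $J$ in turn. Then the following hold.
\begin{enumerate}
\item[(a)] $g^*$ is increasing in $W$, in $\varepsilon$, and in each $Y_j$ with $j \notin J$.
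\item[(b)] If $Y'_j = Y_j$ for $j \in J$ and $Y'_j \cap Y_j = \emptyset$ for $j \notin J$, then $g^*(W,Y,\varepsilon)$ and $g^*(\ol{W},Y',1-\varepsilon)$ are not both $1$.
\item[(c)] For fixed $W$ and $Y$, the functions $g^*$ and $g$ have the same sum over $\varepsilon$. For $j \in J$, the number of $\varepsilon$ at which changing $\varepsilon_j$ changes the value is no larger for $g^*$ than for $g$.
\item[(d)] If $Y$ is random as in the statement, and $\xi \in \{0,1\}^J$ is independent of $Y$ and has independent coordinates with $\Ex \xi_j = p_j$, then $\Ex f(X,Y) \leq \Ex g^*(X,Y,\xi)$.
\end{enumerate}
Indeed, (a) holds because compression preserves pointwise inequalities. Property (b) holds for $g$, and it is preserved because, for $u_0,u_1,w_0,w_1 \in \{0,1\}$, the equations $u_0w_1 = u_1w_0 = 0$ imply
\[ \min(u_0,u_1)\max(w_0,w_1) = \max(u_0,u_1)\min(w_0,w_1) = 0. \]
For (c), note that compression only permutes values within pairs, and that two pairs $(u_0,u_1)$ and $(w_0,w_1)$ differ after compression in $|u_0+u_1-w_0-w_1|$ places, which is no more than before.

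For (d), start from $\Ex f(X,Y) = \Ex g(X,Y,0)$, and replace the argument $\varepsilon_j = 0$ by $\xi_j$ when direction $j$ is compressed. Just before this happens, and with all arguments except $Y_j$ and $\varepsilon_j$ fixed, the two values being compressed are $\phi(Y_j)$ and $\phi(\ol{Y_j})$. Here $\phi$ is increasing, as it is built from $f$ by taking minima and maxima. The replacement changes the expectation over $Y_j$ and $\xi_j$ by $p_j(\sigma + \tau) - \sigma$. This is non-negative by Lemma~\ref{lem:cycle}(i) if $b_j \geq 1$, and it is $0$ if $b_j = 0$.

Next, independently for each $j \in J$, let
\[ (\xi_j, \varepsilon_j, \varepsilon'_j) = \begin{cases} (1,1,0) \text{ or } (0,0,1), & \text{each with probability } p_j, \\ (0,0,0) \text{ or } (0,1,1), & \text{each with probability } 1/2 - p_j. \end{cases} \]
Then $\xi \leq \varepsilon$ and $\varepsilon' \leq 1 - \xi$, and each of $\varepsilon_j$ and $\varepsilon'_j$ is uniform on $\{0,1\}$. Reveal these triples and the sets $Y_j$ with $j \in J$. The remaining coordinates of $Y$ range over $\Omega = \prod_{j \notin J} \cS_{n_j}^{(b_j)}$. Place a token on each point of $\Omega$ at which $g^*(X,Y,\xi) = 1$. By (d), the expected number of tokens is at least $|\Omega|\,\Ex f(X,Y)$.

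We now vary $W$ and $\varepsilon$, starting with $W = X$. A point of $\Omega$ is \emph{good} if $g^*(W,Y,\varepsilon) = 1$ there. By (a), all tokens start on good points. For $v = 0, \dots, m$ in turn, set $W = X \sd [v]$, and then do the following for each $j$ with $b_j \geq 1$ and $\ell_j = v$, in increasing order of $j$.
\begin{itemize}
\item If $j \in J$, replace $\varepsilon_j$ by $\varepsilon'_j$.
\item If $j \notin J$, then, for each choice of the other coordinates in $\Omega$, apply Lemma~\ref{lem:cycle}(iii) with $c = c_j$ to the function $Y_j \mapsto g^*(W,Y,\varepsilon)$. Discard the tokens whose $j$th coordinate is not in $\B'$, and move the others by applying $\pi$ to that coordinate.
\end{itemize}
Whenever $W$ or $\varepsilon$ changes, discard the tokens that are no longer on good points. Thus, the tokens always occupy distinct good points.

No token survives. Indeed, if $b_j = 0$, then $Y_j = \emptyset$ and, if also $j \in J$, $\varepsilon_j = \varepsilon'_j$. So a survivor that started at $Y$ would end at some $Y'$ as in (b), with $g^*(X,Y,\xi) = 1$ and $g^*(\ol{X},Y',1-\xi) \geq g^*(\ol{X},Y',\varepsilon') = 1$, a contradiction.

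It remains to bound the \emph{loss} at each step, by which we mean the expected number of discarded tokens divided by $|\Omega|$. At every step, the current $\varepsilon$ is uniform on $\{0,1\}^J$ and independent of the sets $Y_j$ with $j \in J$. There are three kinds of step.

When $W$ changes from $X \sd [v-1]$ to $X \sd [v]$, there is no loss if $v \notin X$, by (a). If $v \in X$, then the loss is at most
\[ \Ex \big( g^*(X \sd [v-1],Y,\varepsilon) - g^*(X \sd [v],Y,\varepsilon) \big). \]
By (c), we may replace $g^*$ by $g$, and this gives the term for $v$ in the statement.

When $\varepsilon_j$ is replaced by $\varepsilon'_j$, a token is discarded only if $(\varepsilon_j,\varepsilon'_j) = (1,0)$ and, at its position, $g^*$ depends on $\varepsilon_j$. For each point of $\Omega$, these two events are independent, and the first has probability $p_j$. By (c), the loss is at most $p_j$ times the probability that complementing $Z_j$ changes $f(X \sd [\ell_j],Z)$. By Lemma~\ref{lem:cycle}(ii), applied with the other coordinates of $Z$ fixed, this is at most the term for $j$ in the statement.

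Finally, when a coordinate $j \notin J$ is treated, the loss is at most $p_j$ times the expected value of $\theta_{c_j}$ at the function $Y_j \mapsto g^*(X \sd [\ell_j],Y,\varepsilon)$. By (c) and the linearity of $\theta_{c_j}$, we may again replace $g^*$ by $g$, and this gives the term for $j$. Adding up the losses proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $C = C_m$ and $x = 1$, and let $C_{n_1}, \dots, C_{n_s}$ be the other components of $G$. Let $f$ be the indicator function of the sets of vertices that contain a member of $\A$. Since $\A$ is intersecting, Lemma~\ref{lem:walk} applies to $f$.

We first construct, for each $n \in \{n_1, \dots, n_s\}$, an injection
\begin{equation}\label{eq:swap}
\D_m \times \cL_n \to \cL_m \times \D_n, \qquad (X,Q) \mapsto (X',Q') = (X \sd [\ell], Q \sd [\ell]),
\end{equation}
where $\ell = \ell(X,Q)$, such that $|X'| + |Q'| = |X| + |Q|$ and $|Q'| \in \{|Q|-1, |Q|\}$. This is the only place where the choice of $C$ matters.

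Let $h = \min(m,n)$. We have $1 \in Q \setminus X$, and neither set has two consecutive elements. Hence, on any initial segment of $[h]$ that is covered by $X \cup Q$, the set $Q$ consists of the odd numbers and $X$ consists of the even numbers. Suppose that all of $[h]$ is covered. If $h$ is even, then $h \in X$, so $h \neq m$, and $C_n$ is an even cycle shorter than $C$. If $h$ is odd, then $h \in Q$, so $h \neq n$, and $C$ is an odd cycle shorter than $C_n$. Both contradict the choice of $C$.

We may therefore let $\ell + 1$ be the least element of $[h] \setminus (X \cup Q)$. Then $1 \leq \ell < h$, and (\ref{eq:swap}) exchanges $X \cap [\ell]$ with $Q \cap [\ell]$. As neither set contains $\ell+1$, we have $X' \in \cL_m$ and $Q' \in \D_n$, and the sizes are as claimed. The map is injective because $X' \cup Q' = X \cup Q$ determines $\ell$.

Split $\I_G^{(r)}$ into $\I_D$, $\I_L$ and $\I_R$ according to whether the part $X$ of $(X,Y)$ is in $\D_m$, $\cL_m$ or $\R_m$. Let $M = |\A \cap \I_D|$, and for $K \in \{L,R\}$, define the polynomials
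\[ F_K(t) = \sum_{(X,Y) \in \I_K} f_t(X,Y) \quad \text{and} \quad H_K(t) = \sum_{(X,Y) \in \I_K} f_t(\ol{X},Y). \]
We claim that, for $0 \leq t \leq 1/2$,
\begin{align}
M &\leq H_R(t) - F_L(t) + F_L'(t), \label{eq:first} \\
M &\leq H_R(t) - F_L(t) + H_R'(t). \label{eq:second}
\end{align}

The derivative of $f_t(X,Y)$ is the sum, over $j \in [s]$, of the expected change in $f(X,Z)$ when $Z_j$ is switched from $Y_j$ to $\ol{Y_j}$. In the sum defining $F_L$, once $X$ and the sets $Y_i$ with $i \neq j$ are fixed, $Y_j$ ranges over the whole of $\cS_{n_j}^{(c)}$ for one value of $c$. If $c < n_j/2$, then the changes add up to $|\D_{n_j}^{(c)}|\,\theta^j_{c,t}(X,Y)$. If $c = n_j/2$, then they cancel, and $\D_{n_j}^{(c)}$ is empty. Thus,
\begin{equation}\label{eq:derivative}
F_L'(t) = \sum_{j=1}^s \ \sum_{(X,Y) \in \I_L,\ Y_j \in \D_{n_j}} \theta^j_{|Y_j|,t}(X,Y).
\end{equation}

Fix $X \in \D_m$ and integers $0 \leq b_j \leq n_j/2$ with $|X| + b_1 + \dots + b_s = r$. For each $j$ with $b_j \geq 1$, choose $Q_j \in \cL_{n_j}^{(b_j)}$ uniformly at random, and use (\ref{eq:swap}) to define $\ell_j = \ell(X,Q_j)$ and $c_j = |Q_j'|$. We have $c_j < n_j/2$ because $Q_j' \in \D_{n_j}$. Apply Lemma~\ref{lem:walk}, average over the sets $Q_j$, multiply by $\prod_j |\cS_{n_j}^{(b_j)}|$, and sum over $X$ and $b_1, \dots, b_s$.

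The left-hand side becomes $M$. By Lemma~\ref{lem:path}, applied to $f_t(\cdot,Y)$ for each $Y$, the first sum on the right becomes $H_R(t) - F_L(t)$. Since $p_j|\cS_{n_j}^{(b_j)}| = |\cL_{n_j}^{(b_j)}|$ and $\theta^j_{c,t}$ does not depend on $Y_j$, we may rename $Q_j$ as $Y_j$ in the term for $j$, which becomes
\[ \sum_{(X,Y) \in \I_D,\ Y_j \in \cL_{n_j}} \theta^j_{|Y_j'|,t}(X',Y), \]
where $(X',Y_j')$ is the image of $(X,Y_j)$ under (\ref{eq:swap}). As (\ref{eq:swap}) is injective and preserves the total size, and all summands are non-negative, this is at most the $j$th inner sum in (\ref{eq:derivative}). This proves (\ref{eq:first}).

For (\ref{eq:second}), use the mirror image of (\ref{eq:swap}). It maps $\D_m \times \R_n$ into $\R_m \times \D_n$ by complementing the last $\ell$ positions of each set, so $\ol{X'} = X \sd [m-\ell]$ lies on the path of $X$. Repeat the argument above with $Q_j \in \R_{n_j}^{(b_j)}$ and $\ell_j = m - \ell$. The left-hand side and the first sum are unchanged, and the remaining terms add up to at most
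\[ \sum_{j=1}^s \ \sum_{(X,Y) \in \I_R,\ Y_j \in \D_{n_j}} \theta^j_{|Y_j|,t}(\ol{X},Y) = H_R'(t). \]

Adding $1-t$ times (\ref{eq:first}) to $t$ times (\ref{eq:second}) gives
\[ M \leq \frac{d}{dt}\big( (1-t)F_L(t) + tH_R(t) \big). \]
Integrating from $0$ to $1/2$, we obtain
\[ \tfrac{1}{2}M + F_L(0) \leq \tfrac{1}{2}\big( F_L(1/2) + H_R(1/2) \big). \]
Reversing the labelling of $C$ gives the same inequality with $L$ and $R$ interchanged. When $t = 1/2$, complementing every $Z_j$ does not change the distribution of $Z$, so $f_{1/2}(X,Y) + f_{1/2}(\ol{X},Y) \leq 1$. Hence $F_K(1/2) + H_K(1/2) \leq |\I_K|$ for $K \in \{L,R\}$. Adding the two inequalities, we conclude that
\[ |\A| = M + F_L(0) + F_R(0) \leq \tfrac{1}{2}\big(|\I_L| + |\I_R|\big) = |\I_G^{(r)}(x)|, \]
which is the desired bound.
\end{proof}

The higher powers are now removed by the one-edge compression of Borg and Feghali \cite{bf}, carried out in the presence of the other components. Related decompositions appear in \cite{hs, hst, talbot}.

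\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the number of vertices of $G$. The case $r = 1$ is immediate, so let $r \geq 2$. By Theorem~\ref{thm:cycles}, we may assume that $G$ is the disjoint union of a graph $G_0$ containing $C$ and a component $C_n^k$ with $k \geq 2$ and $n \geq 4$. Let $G_1$ be the disjoint union of $G_0$ and $C_{n-1}^k$.

If $n \geq 2k+2$, then let $n' = n-k-1 \geq k+1$, and let $G_2$ be the disjoint union of $G_0$ and $C_{n'}^k$. Let
\[ P_0 = \{n', n\} \quad \text{and} \quad P_i = \{i, n'+i\} \text{ for } i \in [k]. \]
These are the pairs joined by an arc of length $k+1$ through the edge $\{n-1,n\}$. Call an independent set of $G$ \emph{tight} if it contains one of them. It cannot contain two, as $n', \dots, n'+k$ are pairwise adjacent. If $n \leq 2k+1$, then $C_n^k$ is complete; in this case, let $G_2 = G_0$ and regard no set as tight.

The new component of $G_1$ or $G_2$ is a cycle only if it is a triangle. So $C$ remains a valid choice in both graphs, and the induction hypothesis applies to them with the same vertex $x$.

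For $\F \subseteq \I_G^{(r)}$, let $\F_1$ be the family obtained from the non-tight members of $\F$ by replacing $n$ by $n-1$ wherever it occurs. Then $\F_1 \subseteq \I_{G_1}^{(r)}$. Let $\F_2$ consist of
\begin{itemize}
\item the $(r-1)$-element sets $B$ such that both $B \cup \{n-1\}$ and $B \cup \{n\}$ are in $\F$ (neither of these is then tight), and
\item the sets $A \setminus \{\max P_i\}$, where $A \in \F$ is tight and $P_i \subseteq A$.
\end{itemize}
Then $\F_2 \subseteq \I_{G_2}^{(r-1)}$. If $n \geq 2k+2$, then the sets of the first kind miss the clique $\{n', 1, \dots, k\}$ of $C_{n'}^k$, while a set arising from $P_i$ meets it in $\{\min P_i\}$. Thus, in both cases, $\F_2$ has one member for each tight set in $\F$ and one for each pair of sets identified in $\F_1$, so
\[ |\F| = |\F_1| + |\F_2|. \]
Every independent set of $G_1$ is a non-tight independent set of $G$. Also, if $\F = \I_G^{(r)}$, then every member of $\I_{G_2}^{(r-1)}$ arises in $\F_2$, in the way dictated by its intersection with the clique above when $n \geq 2k+2$. The construction does not affect the vertices of $G_0$. Hence, for $\F = \I_G^{(r)}(x)$, we have $\F_1 = \I_{G_1}^{(r)}(x)$ and $\F_2 = \I_{G_2}^{(r-1)}(x)$.

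Now take $\F = \A$. The family $\A_1$ is intersecting, since identifying two vertices cannot destroy an intersection. Consider $B, B' \in \A_2$. If they arise from the same $P_i$, then both contain $\min P_i$. Otherwise, since a set of the first kind can be extended by either $n-1$ or $n$, there are distinct vertices $u$ and $u'$ outside $G_2$ such that $B \cup \{u\}$ and $B' \cup \{u'\}$ are in $\A$. These two sets intersect, and hence so do $B$ and $B'$. Thus, $\A_2$ is intersecting too. By the induction hypothesis,
\[ |\A| = |\A_1| + |\A_2| \leq |\I_{G_1}^{(r)}(x)| + |\I_{G_2}^{(r-1)}(x)| = |\I_G^{(r)}(x)|, \]
and the theorem follows.
\end{proof}

\end{document}
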